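# Online Range Medians from a Harmonic Sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gfeller and Sanders showed that $k$ online range median queries on an unsorted array of length $n$ can be answered in $O(n\log k+k\log n)$ time and $O(n)$ space. Their proof grows a tree on demand and bounds its cost over all query sequences. We give a proof with no tree and no dependence of the data structure on the queries. Each time the number of queries doubles, we permute the array once. The $t$-th query then becomes a query on an interval of length $O(1+n/t)$, which we answer by brute force. The time bound is a harmonic sum. The argument also gives a stronger guarantee: the $t$-th query can be answered in worst-case time $O(n/t+\log n)$.

## 1. Introduction

Arrays are indexed from $0$, and $A[l,r)$ denotes $A[l],\dots,A[r-1]$. A *query* on an array $A$ of length $n$ is a triple $(l,r,p)$ with $0\le l<r\le n$ and $1\le p\le r-l$. Its *answer* is the $p$-th smallest entry of $A[l,r)$. The median is the case $p=\lceil (r-l)/2\rceil$. Each query must be answered before the next arrives, and the number of queries is not known in advance.

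Entries occupy $O(1)$ words and may only be copied and compared. The RAM has words of $\Omega(\log n)$ bits, with the usual arithmetic and shifts. In asymptotic bounds, $\log x$ means $\max(1,\log_2 x)$.

**Theorem 1 (Gfeller and Sanders [6]).** *There is a deterministic algorithm that, for every $k\ge1$, answers the first $k$ queries in total time $O(n\log k+k\log n)$, including preprocessing. It uses*

*(a) $O(n)$ words on a RAM, or*

*(b) $O(n\log k)$ space on a pointer machine.*

### Previous work

Har-Peled and Muthukrishnan [8] obtained time $O(n\log k+k\log k\log n)$ and a lower bound of $\Omega(n\log k)$ comparisons for $k<n$. Theorem 1 matches that lower bound. The journal version of [6], by Brodal, Gfeller, Jørgensen and Sanders [2], adds a more involved linear-space structure with query time $O(\log n/\log\log n)$ after $O(n\log n)$ preprocessing.

Gagie, Puglisi and Turpin [5] gave a short static solution using the wavelet tree [7], a relative of Chazelle's range counting structure [3]. The wavelet matrix of Claude, Navarro and Ordóñez [4] is a pointerless alternative to the wavelet tree. These static solutions take total time $O(n\log n+k\log n)$, so they do not give Theorem 1 when $\log k=o(\log n)$.

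The simplest proof of the full theorem that I know of is still the original one. It builds the nodes of a wavelet tree as queries reach them, in the style of deferred data structuring [11].

### What is new

The contribution is a simpler proof of Theorem 1. Its key observation is that a wavelet matrix stopped after $d$ levels leaves an instance of the *same problem* with intervals of length at most $n/2^d$. For $d\approx\log_2 t$, brute force on that instance is cheap enough for the $t$-th query. Nothing has to be built on demand.

The proof also gives the following strengthening, which I have not found in the literature.

**Theorem 2.** *On a RAM with $O(n)$ words and no preprocessing, the $t$-th query can be answered in deterministic worst-case time $O(n/t+\log n)$, for every $t\ge1$.*

The algorithm of [6] does not have this property. On a sorted array, after any number of queries for the first entry alone, a query for the last entry costs it $\Theta(n)$ time.

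The ingredients have precedents:

- Splitting by value and translating the query is the idea of [6] and [5].
- Moving all low entries of a level to the front is the layout of [4].
- Storing sampled prefix counts is standard [3, 10], and is sketched in a footnote of [6].
- Letting the number of queries drive the construction, and finishing with a selection, occurs in [8] for a different structure that is rebuilt from scratch. Related strategies appear in [9, 12].

We use just one external result.

**Selection (Blum, Floyd, Pratt, Rivest and Tarjan [1]).** *The $p$-th smallest of $m$ elements, given in an array or linked list, can be found deterministically in $O(m)$ time and space.*

This is the case $k=1$ of Theorem 1, so every proof must use it or reprove it. We always run selection on a copy, leaving its input unchanged.

## 2. Proof of Theorem 1(a)

Pad the input so that $n=2^h$ with $h\ge1$. Make the entries distinct by attaching their original indices to break ties. Call the resulting array $A_0$.

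For $0\le d\le h$, cut the positions $[0,n)$ into $2^d$ consecutive intervals of length $n/2^d$. These are the *$d$-blocks*, numbered from $0$.

### Dealing

For $d<h$, call an entry of $A_d$ *low* if it is among the smaller half of the entries in its $d$-block, and *high* otherwise. *Dealing* $A_d$ produces
$$A_{d+1}=(\text{the low entries of }A_d,\ \text{then the high entries of }A_d),$$
with each group kept in its existing order. A deal takes $O(n)$ time: one selection per block and one scan.

For $0\le i\le n$, let $z_d(i)$ be the number of low entries in $A_d[0,i)$.

**Lemma.** *Let $(l,r,p)$ be a query whose interval lies in one $d$-block, where $d<h$. Put $a=z_d(l)$, $b=z_d(r)$, and*
$$T_d(l,r,p)=\begin{cases}(a,\ b,\ p)&\text{if }p\le b-a,\\[2pt] \left(\tfrac n2+l-a,\ \ \tfrac n2+r-b,\ \ p-(b-a)\right)&\text{otherwise.}\end{cases}$$
*Then $T_d(l,r,p)$ is a query whose interval lies in one $(d+1)$-block. Its answer in $A_{d+1}$ equals the answer of $(l,r,p)$ in $A_d$.*

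*Proof.* There are $n/2$ low entries in all. So the low entries of $A_d[l,r)$ move to positions $[a,b)$, and its high entries move to $[\frac n2+l-a,\ \frac n2+r-b)$.

Within a block, every low entry is smaller than every high entry. The answer is therefore the $p$-th smallest of the first group if $p\le b-a$, and the $(p-(b-a))$-th smallest of the second group otherwise.

Exactly half of every $d$-block is low. Hence the low entries of $d$-block $j$ fill $(d+1)$-block $j$, and its high entries fill $(d+1)$-block $2^d+j$. ∎

### The algorithm

> Start with $d=0$. Just before queries number $2,4,8,\dots,n$, deal $A_d$, keep $z_d$, discard $A_d$, and increase $d$ by one.
>
> To answer a query, apply $T_0,\dots,T_{d-1}$ to it in turn. Answer the resulting query on $A_d$ by selection.

Every query lies in the unique $0$-block. By the lemma, the translated query has the same answer and lies in one $d$-block. So the algorithm is correct.

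### Time

We show below that each $z_d(i)$ can be read in $O(1)$ time.

Query $t$ is answered with $d=\min(\lfloor\log_2t\rfloor,h)$. It takes at most $h$ translations and one selection among at most $n/2^d\le 1+2n/t$ entries. The first $k$ queries involve at most $\log_2k$ deals. Including $O(n)$ setup time, the total is
$$O(n\log k)+\sum_{t=1}^{k}O\!\left(\frac nt+\log n\right)=O(n\log k+k\log n).$$

### Space

Two arrays of length $n$, used alternately, hold $A_d$ and $A_{d+1}$. Selection needs $O(n)$ scratch space. It remains to store the functions $z_d$.

During the scan of $A_d$, record two words for each $q=0,\dots,\lfloor n/h\rfloor$:

- the count $C_d[q]=z_d(qh)$;
- the $h$-bit integer $W_d[q]$ whose bit $s$ is $1$ exactly when $qh+s<n$ and $A_d[qh+s]$ is low.

Over all $h$ values of $d$, this is at most $2h(n/h+1)=O(n)$ words.

Let $P[x]$ be the number of $1$-bits of $x$, for $0\le x<2^h=n$. This table is filled during setup by $P[0]=0$ and $P[x]=P[\lfloor x/2\rfloor]+(x\bmod2)$. For $0\le s<h$ and $qh+s\le n$,
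$$z_d(qh+s)=C_d[q]+P\big[\,W_d[q]\bmod 2^s\,\big],$$
which takes $O(1)$ time to evaluate. This proves Theorem 1(a). ∎

**Example.** The table follows a median query through two deals. Bars separate the blocks, and the query interval is in bold. The answer is $3$ in every row.

| $d$ | $A_d$ | query |
|---|---|---|
| 0 | 5 **1 7 3 8 2** 6 4 | $(1,6,3)$ |
| 1 | **1 3 2** 4 ∣ 5 7 8 6 | $(0,3,3)$ |
| 2 | 1 2 ∣ 5 6 ∣ **3** 4 ∣ 7 8 | $(4,5,1)$ |

## 3. The remaining statements

**Proof of Theorem 2.** For $d<h$, the array $A_d$ has $2^d$ blocks and serves exactly $2^d$ queries, namely those numbered $2^d,\dots,2^{d+1}-1$. So deal one block with each of these queries, from left to right. Then $A_{d+1}$ is complete when query $2^{d+1}$ arrives.

A deal sends $A_d[i]$ to position $z_d(i)$ if it is low, and to position $n/2+i-z_d(i)$ if it is high. A running count supplies $z_d(i)$, so dealing one block takes $O(n/2^d)=O(n/t)$ time. The deal writes to $A_{d+1}$, $C_d$ and $W_d$, none of which the current queries read.

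Answering query $t$ costs $O(n/t+\log n)$ as before. The $O(n)$ setup is done within the first query. ∎

**Proof of Theorem 1(b).** As in [6], the pointer machine can add, subtract and compare counts. Run the algorithm of Section 2, but keep every $A_d$ as a linked list with cells $0,\dots,n$, the last being a sentinel.

To deal, create the next list and place two write cursors at its cells $0$ and $n/2$. Scan the old list. Copy each entry to the first cursor if it is low and to the second if it is high, and advance that cursor.

When the scan reaches cell $i$, including $i=n$, the cursors are at cells $z_d(i)$ and $n/2+i-z_d(i)$. Store these two pointers and the count $z_d(i)$ in cell $i$. Given the cells $l$ and $r$, applying $T_d$ now means reading two counts and following two pointers.

The initial cells $l$ and $r$ are found in $O(\log n)$ time with a balanced search tree on the positions of $A_0$, built once in $O(n)$ time. The time analysis is unchanged. After $k$ queries there are at most $1+\log_2k$ lists, so the space is $O(n\log k)$. ∎

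**The static version.** Performing all $h$ deals in advance takes $O(n\log n)$ time. Every query then takes $O(\log n)$ time, in $O(n)$ words on a RAM. This is the preprocessing variant stated in [6].

## 4. What has been removed

| | Proof in [6] | This proof |
|---|---|---|
| State | A partly built tree whose shape depends on the queries | Flat arrays that depend only on the input and the number of queries |
| Query | A recursion that also builds missing nodes | A read-only loop and one selection |
| The $n\log k$ term | Track the depth of each query's first unbuilt node, limit how often each depth occurs, and maximize over depth sequences | At most $\log_2k$ deals, plus $\sum_{t\le k} n/t$ |
| Linear space | A rank structure at each node, with value arrays of varying sizes allocated and freed | Fixed tables and one formula |
| Pointer machine | A separate algorithm, with searches on original indices and fractional cascading | The same algorithm, saving its write cursors |
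| Worst case for query $t$ | $\Theta(n)$, however large $t$ is | $O(n/t+\log n)$, by Theorem 2 |
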